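# Beyond the Fujimoto conjecture: hyperplanes omitted by degenerate and algebraic Gauss maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsuta recently proved Fujimoto's conjecture that a certain family of polynomials with zeros at $0,1,\infty$ is in general position. We prove a necessary and sufficient independence criterion for every degree and any number of real points, which contains the conjecture. We apply it to complete minimal surfaces in $\mathbb R^m$ in two ways. When the Gauss image spans a $\mathbb P^k$, we determine the maximal number of omitted hyperplanes within a factor of two, and exactly for $k=2$. We also show that Ru's bound is never attained for $2\le k\le m-2$. For finite total curvature, we construct surfaces whose Gauss maps omit $m^2/3+O(m)$ hyperplanes, so the Chern–Osserman bound has the right order of magnitude.

## 1. Known and new results

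Let $m\ge3$ and $N=m-1$. A conformal minimal immersion $x:\Sigma\to\mathbb R^m$ of a connected Riemann surface has a holomorphic Gauss map $G=[\partial x]:\Sigma\to\mathbb P^N$. It is *$k$-nondegenerate* if its image spans a $\mathbb P^k$, and *nondegenerate* if $k=N$. Families of omitted hyperplanes are always required to be in general position in $\mathbb P^N$.

For $1\le k\le N$, let $Q(N,k)$ be the largest number of hyperplanes omitted by a $k$-nondegenerate Gauss map of a complete minimal surface in $\mathbb R^{N+1}$. We exclude $(N,k)=(2,1)$, for which there is no such surface.

### Previous results

Fujimoto [F1] proved $Q(N,N)\le m(m+1)/2$. Ru [R1, R3] (see also [DHT, Theorem A]) proved
$$Q(N,k)\le R(N,k):=\frac{(k+2)(2N-k+1)}2=\frac{m(m+1)}2-\binom{N-k}{2}.$$

Fujimoto showed that his bound is attained for odd $m$ and for even $m\le16$; see [F1, F2]. For $m=2t$ he reduced sharpness to the conjecture that any $m$ of the $3t$ polynomials
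$$z^i,\qquad z^{m-1-i}(z-1)^i,\qquad (z-1)^{m-1-i}\qquad(0\le i<t)\tag{1.1}$$
are linearly independent. Katsuta [K] proved this conjecture using planar networks. Thus $Q(N,N)=m(m+1)/2$ for all $m$.

For nonflat surfaces of finite total curvature, the upper bound is $(m-1)(m+2)/2$, by Chern–Osserman [CO] and Ru [R2]. Katsuta [K] asks for the optimal number. We know of no earlier construction giving a number superlinear in $m$.

### New results

Let $\mathcal P_n$ be the space of complex binary forms of degree $n\ge1$, identified with polynomials of degree at most $n$. Let $a_1,\dots,a_s$, with $s\ge3$, be distinct points of $\mathbb{RP}^1$ in cyclic order, indexed modulo $s$. Choose a nonzero real linear form $\ell_j$ vanishing at $a_j$. We call
$$B_{j,i}=\ell_j^{\,n-i}\ell_{j+1}^{\,i}\qquad(0\le i\le n)$$
the *polygon forms*. The only coincidences among them are $B_{j,n}=B_{j+1,0}$.

**Theorem 1.**

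(a) *A set of $n+1$ distinct polygon forms is linearly independent if and only if, for every $j$ and every $1\le\rho\le n$, at most $\rho$ of its members are divisible by $\ell_j^{\,n+1-\rho}$.*

(b) *The largest family in $\mathcal P_n$ with all zeros in $\{a_1,\dots,a_s\}$ and with any $n+1$ members independent has exactly $\lfloor s(n+1)/2\rfloor$ members. One such family consists of the even-numbered terms of the list*
$$B_{1,0},\dots,B_{1,n},\ B_{2,0},\dots,B_{2,n},\ \dots,\ B_{s,0},\dots,B_{s,n}.\tag{1.2}$$

Fujimoto's family (1.1) is $\{B_{j,i}:i<t\}$ for $n=2t-1$ and $(a_1,a_2,a_3)=(\infty,0,1)$. At each $a_j$, each vanishing order $1,\dots,n$ occurs exactly once in this family. So (a) contains the main theorem of [K].

**Theorem 2.** *For all $(N,k)$ as above,*
$$Q(N,k)\ge\left\lfloor\frac{k+2}{2}\Big(N+\Big\lfloor\frac Nk\Big\rfloor\Big)\right\rfloor.\tag{1.3}$$
*Equality holds for $k=1,2,N$. In particular,*
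$$Q(N,2)=2N+2\lfloor N/2\rfloor,\tag{1.4}$$
*whereas $R(N,2)=4N-2$. For every $k\ge2$,*
$$Q(N,k)\le R(N,k)-\tfrac5{12}(N-k).\tag{1.5}$$

The case $k=N$ of (1.3) is the Fujimoto–Katsuta sharpness theorem. The right side of (1.3) always exceeds $R(N,k)/2$.

Theorem 2 shows that Ru's bound is attained exactly when $k=1$ or $k=N$. It also shows that a nonflat complete minimal surface whose Gauss map omits $m(m+1)/2$ hyperplanes has nondegenerate Gauss map. In $\mathbb R^4$, the optimal numbers for $k=1,2,3$ are $9,8,10$.

**Theorem 3.** *For every $m\ge3$ there is a complete minimal surface of finite total curvature in $\mathbb R^m$ whose Gauss map is nondegenerate and omits*
$$\left\lfloor\frac m2\Big\lfloor\frac{2(m+1)}3\Big\rfloor\right\rfloor$$
*hyperplanes. This number is $m(m+1)/3$ when $m\equiv2\pmod 3$.*

*There is also such a surface of genus zero omitting $\big\lfloor\frac m2\lfloor\frac{m+1}2\rfloor\big\rfloor$ hyperplanes. In genus zero this is optimal up to $O(m)$ among surfaces of finite total curvature with nondegenerate Gauss map.*

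We do not determine $Q(N,k)$ exactly for $3\le k<N$. For finite total curvature, a gap remains between the leading constants $1/3$ and $1/2$.

## 2. A rule of signs on the circle

The result of this section is a variant of the classical subadditivity of Descartes' rule of signs; see [S, E]. We need a version that also counts zero coefficients.

Given a nonzero finite real sequence, *trim* it by deleting its leading and trailing zeros. Let $S$ be the largest number of sign changes obtainable by giving signs to the remaining zeros. Let $S^-$ be the number of sign changes when zeros are ignored. For a polynomial, these symbols refer to its coefficient sequence. Write $[\,\cdot\,]$ for the indicator of a condition.

A block of $\mu\ge0$ zeros between nonzero terms $u,v$ contributes
$$\mu+[(-1)^\mu uv<0]\tag{2.1}$$
to $S$. Hence $S$ is at least the number of zeros in the trimmed sequence. It also follows that, if the trimmed sequence of $f$ has $d+1$ terms, then
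$$S(f(t))+S^-(f(-t))=d.\tag{2.2}$$

We need two forms of Segner's lemma:
$$S((1-t)f)\ge S(f)+1,\qquad S((1+t)f)\le S(f).\tag{2.3}$$

For the first, choose a weakly alternating subsequence of length $S(f)+1$ in the trimmed sequence, and pad the sequence with a zero at each end. Together with these zeros, the chosen terms alternately weakly rise and weakly fall. The consecutive differences of the padded sequence therefore contain a weakly alternating subsequence of length $S(f)+2$. These differences form the trimmed sequence of $(1-t)f$.

The same argument with strict signs gives $S^-((1-t)f)\ge S^-(f)+1$. With (2.2), this proves the second inequality.

Now let $p\ne0$ be a real binary form of degree $n$, and let $I\subset\mathbb{RP}^1$ be an arc with endpoints $a\ne b$. Choose real linear forms $u,v$ vanishing at $a,b$, with $u/v>0$ inside $I$. Write $p=\sum c_iu^iv^{n-i}$ and put
$$S_I(p)=S(c_0,\dots,c_n).$$
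This does not depend on the choices. The sequence has $\operatorname{ord}_ap$ leading zeros and $\operatorname{ord}_bp$ trailing zeros.

**Proposition 2.1.** *Let $I_1,\dots,I_s$ be the arcs into which the $a_j$ divide $\mathbb{RP}^1$, with $I_j$ joining $a_j$ to $a_{j+1}$. Then*
$$\Phi(p):=\sum_{j=1}^s\big(\operatorname{ord}_{a_j}p+S_{I_j}(p)\big)\le n.$$

*Proof.* First let $s=3$. We may take the points to be $0,1,\infty$. We use induction on $n$, the case $n=0$ being trivial.

Suppose $p=\ell_j\tilde p$. On the two arcs ending at $a_j$, the values of $S_I$ for $p$ and $\tilde p$ agree. On the third arc we can arrange $\ell_j=u+v$, so $S_I(p)\le S_I(\tilde p)$ by (2.3). Hence $\Phi(p)\le\Phi(\tilde p)+1\le n$.

Otherwise $p(z)$ has degree exactly $n$ and $p(0)p(1)\ne0$. Regard $p'$ as a form of degree $n-1$. Let $\mu_0,\mu_1$ be its orders at $0,1$. Let $\sigma_0$ be its sign just to the right of $0$, and $\sigma_1$ its sign just to the left of $1$. Put
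$$\varepsilon_0=[\sigma_0p(0)>0],\qquad \varepsilon_1=[\sigma_1p(1)<0].$$

The coefficient sequences on $[-\infty,0]$ and $[1,\infty]$ have the signs of $(-1)^ip^{(i)}(0)$ and $p^{(i)}(1)$ respectively. By (2.1),
$$S_{[-\infty,0]}(p)=S_{[-\infty,0]}(p')+\mu_0+\varepsilon_0,\qquad S_{[1,\infty]}(p)=S_{[1,\infty]}(p')+\mu_1+\varepsilon_1.$$

On $[0,1]$, write $p=\sum\binom ni x_iz^i(1-z)^{n-i}$. Then
$$p'=n\sum\binom{n-1}i(x_{i+1}-x_i)z^i(1-z)^{n-1-i}.$$
Thus $x_0=\dots=x_{\mu_0}=p(0)$ and $x_{n-\mu_1}=\dots=x_n=p(1)$. The trimmed sequence $y$ of differences begins with sign $\sigma_0$ and ends with sign $\sigma_1$. Applying (2.3) to $(x_{\mu_0},\dots,x_{n-\mu_1})$ gives
$$S_{[0,1]}(p)+1\le S\big(p(0),y,-p(1)\big)=S_{[0,1]}(p')+2-\varepsilon_0-\varepsilon_1.$$
Adding the three relations gives $\Phi(p)\le\Phi(p')+1\le n$.

Now let $s>3$. Take adjacent arcs $I,J$ meeting at $b$. Let $a,c$ be the endpoints of $I\cup J$, and let $K$ be the complementary arc. By (2.2) and $S\ge S^-$,
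$$S_{I\cup J}(p)+S_K(p)\ge n-\operatorname{ord}_ap-\operatorname{ord}_cp.$$
Comparing with the three-point case gives
$$S_I(p)+S_J(p)+\operatorname{ord}_bp\le S_{I\cup J}(p).$$
So deleting the point $b$ does not decrease $\Phi$, and induction on $s$ finishes the proof. ∎

## 3. Independence of polygon forms

**Lemma 3.1.** *Suppose a set $E$ of polygon forms does not span $\mathcal P_n$. Then there are integers $\rho_j\ge0$ with $\sum\rho_j\le n$ such that all but at most $n-\sum\rho_j$ members of $E$ are divisible by one of the forms $\ell_j^{\,n+1-\rho_j}$.*

*Proof.* The apolar pairing $\langle f,p\rangle=f(-\partial_Y,\partial_X)\,p(X,Y)$ on $\mathcal P_n$ is real and nondegenerate. Choose a real $p\ne0$ orthogonal to $E$, and put $\rho_j=\operatorname{ord}_{a_j}p$.

The derivation associated with $\ell_j$ kills $\ell_j$ but not $\ell_{j\pm1}$. Hence $\langle B_{j,i},p\rangle$ is a nonzero multiple of the coefficient of $\ell_j^i\ell_{j+1}^{n-i}$ in $p$. So each member of $E$ corresponds to a zero coefficient on an arc.

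Leading and trailing zeros on $I_j$ correspond to forms divisible by $\ell_j^{\,n+1-\rho_j}$ and $\ell_{j+1}^{\,n+1-\rho_{j+1}}$ respectively. The other zeros number at most $\sum_jS_{I_j}(p)$, which is at most $n-\sum\rho_j$ by Proposition 2.1. ∎

**Proof of Theorem 1.** (a) The multiples of $\ell_j^{\,n+1-\rho}$ form a space of dimension $\rho$, so the condition is necessary. If a set satisfies the condition and does not span, Lemma 3.1 bounds its size by $\sum\rho_j+(n-\sum\rho_j)=n$. This proves sufficiency.

(b) The terms of (1.2) divisible by $\ell_j^{\,n+1-\rho}$ are $2\rho$ cyclically consecutive terms. No two even-numbered terms are cyclically adjacent. The even-numbered terms are therefore distinct and satisfy the condition in (a).

Conversely, consider a family as in (b) with $q\ge n+1$ members. At most $\rho$ of them are divisible by $\ell_j^{\,n+1-\rho}$, so their orders at $a_j$ sum to at most $1+\dots+n$. Counting all zeros gives $qn\le sn(n+1)/2$. ∎

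Degenerate Gauss maps require the following extension.

**Proposition 3.2.** *Suppose $s(n+1)$ is even and $N\ge n$. There is a list of $\lfloor s(N+\lfloor N/n\rfloor)/2\rfloor$ polygon forms, with repetitions allowed, any $N+1$ of which span $\mathcal P_n$.*

*Proof.* Write $N=an+b$ with $0\le b<n$. Let $\mathcal G$ and $\mathcal G'$ be the even- and odd-numbered terms of (1.2). The positions of $B_{j,n-v}$ and $B_{j-1,v}$ have opposite parity. So each of $\mathcal G,\mathcal G'$ has exactly one member of order $v$ at $a_j$, for every $j$ and $1\le v\le n$.

We choose $\mathcal E\subset\mathcal G'$ with $\lfloor sb/2\rfloor$ members, none a pure power. If $b=0$, take $\mathcal E=\varnothing$. Otherwise put $w=\lceil(n-b)/2\rceil\ge1$.

- If $n-b$ is odd, take all $B_{j,i}\in\mathcal G'$ with $w\le i\le n-w$. There are $sb/2$ of them.
- If $n-b$ is even, take the $s(b-1)/2$ members with $w<i<n-w$. Add $\lfloor s/2\rfloor$ members with $i\in\{w,n-w\}$ and pairwise disjoint zero sets. This is possible because the zero sets of the candidates form an $s$-cycle when $n$ is odd, and $s/2$ disjoint doubled edges when $n$ is even.

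In all cases, the number $e_j(\rho)$ of members of $\mathcal E$ divisible by $\ell_j^{\,n+1-\rho}$ satisfies
$$e_j(\rho)\le\min\Big\{b,\ \max\Big(0,\rho-\frac{n-b}2\Big)\Big\}\qquad(0\le\rho\le n).$$
If $\sum\rho_j\le n$, then $\sum e_j(\rho_j)\le b$. This is clear if at most one term is nonzero. Otherwise the sum is at most $n-(n-b)$.

By Lemma 3.1, a proper subspace therefore contains at most $n+b$ members of $\mathcal G\cup\mathcal E$. It contains at most $n$ members of $\mathcal G$. Adjoining $a-1$ further copies of $\mathcal G$ gives the required list, of length $as(n+1)/2+\lfloor sb/2\rfloor$. ∎

## 4. The lower bound in Theorem 2

As in Fujimoto's examples, the Gauss image will lie on a rational normal curve.

Let $\mathcal I_n$ be the kernel of multiplication $\operatorname{Sym}^2\mathcal P_n\to\mathcal P_{2n}$. Its elements are quadratic forms on $\mathcal P_n^*$. For $n\ge2$ it contains the nondegenerate element
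$$\sum_{i=0}^n c_i\,z^i\otimes z^{n-i},\qquad c_0=c_n=-\tfrac{n-1}2,\quad c_1=\dots=c_{n-1}=1.\tag{4.1}$$

For $k\ge2$, diagonalize (4.1) with $n=k$ and append zeros. This gives polynomials $h=(h_1,\dots,h_m)$ that span $\mathcal P_k$ and satisfy $\sum h_i^2=0$. For $k=1$ we have $m\ge4$, and we take $h=(1,\sqrt{-1},z,\sqrt{-1}\,z,0,\dots,0)$.

Choose real $a_1<\dots<a_{k+1}$ and put $a_{k+2}=\infty$. On the universal cover of $\mathbb C\setminus\{a_1,\dots,a_{k+1}\}$, define
$$x=\operatorname{Re}\int\frac{h(z)\,dz}{(z-a_1)\cdots(z-a_{k+1})}.$$
This is a conformal minimal immersion with $k$-nondegenerate Gauss map $[h]$. It is complete, because the integrand has a simple pole at each of the $k+2$ punctures.

Take the list $f_1,\dots,f_q$ of Proposition 3.2 with $n=k$ and $s=k+2$. Its length is the right side of (1.3). The map $(\mathbb C^m)^*\to\mathcal P_k$, $L\mapsto L(h)$, is onto, so we can choose lifts $L_j$ of the $f_j$.

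Any $m$ of the $f_j$ span $\mathcal P_k$, so they admit lifts forming a basis of $(\mathbb C^m)^*$. Each $m\times m$ determinant is thus a nonzero polynomial on the affine space of lifts, and generic lifts are in general position. The hyperplanes $L_j=0$ are omitted, since $f_j$ vanishes only at punctures. This proves (1.3).

For $k=1$ and $k=N$, the lower bound equals $R(N,k)$, so equality holds.

## 5. A covering theorem

We use two published results.

**Green [G].** The complement of $2N+1$ hyperplanes in general position is hyperbolically embedded in $\mathbb P^N$. In particular, it contains no nonconstant entire curve. Moreover, holomorphic maps from the unit disc $\mathbb D$ into it have Fubini–Study derivative at most $C/(1-|z|)$.

**Fujimoto [F2, Lemma 1.6.7].** An open Riemann surface with a flat conformal metric admits a holomorphic local isometry from a Euclidean disc $\{|w|<\varrho\}$, $0<\varrho\le\infty$, that maps some radius to a divergent curve.

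Consider a complete minimal surface whose $k$-nondegenerate Gauss map omits the hyperplanes $L_j=0$, $1\le j\le q$. Assume $k\ge1$ and $q\ge2N+1$. By Green's theorem the universal cover is $\mathbb D$, and we work there.

Put $\phi=\partial x/\partial z$, so that $\|\phi\||dz|$ is complete. Let $V$ be the $(k+1)$-dimensional space of functions spanned by the components of $\phi$. The functions $f_j=L_j(\phi)\in V$ have no zeros, and any $N+1$ of them span $V$.

A *flat* is a subspace spanned by some of the $f_j$. Sums over $F$ below run over the finitely many nonzero proper flats.

**Theorem 5.1.** *There are weights $\nu(F)\ge0$ such that*
$$\sum_{F\ni f_j}\nu(F)=1\qquad\text{for every }j,\tag{5.1}$$
$$\sum_F\nu(F)\dim(F\cap U)\le\binom{\dim U+1}2\qquad\text{for every subspace }U\subset V.\tag{5.2}$$

The last step of the proof is Fujimoto's flat-metric argument. The improvement over Ru's bound will come from having (5.2) for all subspaces $U$, including those that are not flats.

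*Proof.* Constants $C$ are independent of $z\in\mathbb D$. Put
$$\beta=\log\max_j|f_j|=\log\|\phi\|+O(1),\qquad u_j=\beta-\log|f_j|\ge0,\qquad u=\sum_j u_j.$$

*Step 1: pointwise weights.* Fix $z$, and choose $j_0$ with $u_{j_0}(z)=0$. For $y\ge0$, let
$$F_y=\operatorname{span}\{f_j:u_j(z)>y\}.$$
Let $\nu_z(F)$ be the length of $\{y\ge0:F_y=F\}$.

If $y<u_j(z)$, then $f_j\in F_y$. Conversely, if $f_j\in F_y$, then $|f_j(z)|\le Ce^{\beta(z)-y}$, so $y\le u_j(z)+C$. Taking $j=j_0$ shows that $F_y\ne V$ for $y>C$. Hence
$$\sum_{F\ni f_j}\nu_z(F)=u_j(z)+O(1).\tag{5.3}$$

*Step 2: Wronskians.* By Green's derivative bound, there is $\epsilon>0$, independent of $z$, such that $|f_j/f_{j_0}|\le C$ for all $j$ on the disc of radius $\epsilon(1-|z|)$ about $z$. Apply Harnack's inequality to the nonnegative harmonic function $\log(C|f_{j_0}/f_j|)$. It gives
$$|f_j/f_{j_0}|\le C'e^{-u_j(z)}$$
on the concentric disc of radius $\delta=\epsilon(1-|z|)/(2+u(z))$.

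Fix a subspace $U$ of dimension $d\ge1$, and let $W_U\not\equiv0$ be the Wronskian of a fixed basis. Choose a basis $v_1,\dots,v_d$ of $U$ adapted to the chain $(F_y\cap U)_y$. There are only finitely many chains of flats, so finitely many bases suffice for all $z$.

Let $y_i$ be the length of $\{y\ge0:v_i\in F_y\}$. On the disc of radius $\delta$ we have $|v_i/f_{j_0}|\le Ce^{-y_i}$. Also
$$\sum_i y_i=\int_0^\infty\dim(F_y\cap U)\,dy\ge\sum_F\nu_z(F)\dim(F\cap U).$$
Since $W(v_1,\dots,v_d)=f_{j_0}^dW(v_1/f_{j_0},\dots,v_d/f_{j_0})$, Cauchy's estimates give
$$\log|W_U(z)|\le d\beta(z)-\sum_F\nu_z(F)\dim(F\cap U)+\binom d2\log\frac{2+u(z)}{1-|z|}+C_U.\tag{5.4}$$

*Step 3: duality.* Only finitely many distinct inequalities occur in (5.2). Suppose (5.1)–(5.2) have no nonnegative solution. By Farkas' lemma, there are real numbers $\omega_j$ and finitely many nonzero subspaces $U$ with weights $\lambda_U>0$ such that
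$$\sum_{f_j\in F}\omega_j\le\sum_U\lambda_U\dim(F\cap U)\quad\text{for all }F,\qquad \sum_j\omega_j>a+b,$$
where $a=\sum\lambda_U\dim U$ and $b=\sum\lambda_U\binom{\dim U}2$.

Sum (5.4) with the weights $\lambda_U$ and use (5.3):
$$\sum_U\lambda_U\log|W_U|\le a\beta-\sum_j\omega_ju_j+b\log\frac{2+u}{1-|z|}+C.$$
Choose $\eta>0$ so small that $\kappa=\sum_j(\omega_j-\eta)-a>b$. Define
$$\psi=\frac1\kappa\Big(\sum_j(\omega_j-\eta)\log|f_j|-\sum_U\lambda_U\log|W_U|\Big).$$
Since $b\log(2+u)\le\eta u+C$, we obtain
$$\|\phi\|\le Ce^\psi(1-|z|)^{-\tau}\qquad\text{for every }\tau\in[b/\kappa,1).\tag{5.5}$$

*Step 4: completeness.* Fix $\tau$ so close to $1$ that $\kappa(1-\tau)\le\lambda_U$ for every chosen $U$. Let $Z$ be the discrete set of zeros of the chosen Wronskians. The metric $e^{\psi/(1-\tau)}|dz|$ is flat on $\mathbb D\setminus Z$. Near each $z_0\in Z$ it is at least a positive multiple of $|dz|/|z-z_0|$.

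Let $\Psi:\{|w|<\varrho\}\to\mathbb D\setminus Z$ be the local isometry given by Fujimoto's lemma. Liouville's theorem gives $\varrho<\infty$. The divergent image of a radius thus has finite flat length, so it cannot accumulate at a point of $Z$. It therefore diverges in $\mathbb D$.

We have $e^{\psi\circ\Psi}=|\Psi'|^{\tau-1}$. By (5.5) and the Schwarz–Pick lemma,
$$\|\phi\circ\Psi\|\,|\Psi'|\le C\Big(\frac{|\Psi'|}{1-|\Psi|}\Big)^\tau\le C'(\varrho-|w|)^{-\tau}.$$
This is integrable along the radius, contradicting completeness. ∎

## 6. The upper bounds in Theorem 2

Both claimed bounds are at least $2N$, so we may assume $q\ge2N+1$ and apply Theorem 5.1. For a subspace $U\subset V$, put $|U|=\#\{j:f_j\in U\}$. Then (5.1) gives
$$q=\sum_F\nu(F)|F|.$$

Put $c=N-k$. Every proper subspace satisfies
$$|U|\le\dim U+c.\tag{6.1}$$
Indeed, adjoining $k-\dim U$ suitable $f_j$ to $U$ gives a hyperplane of $V$, and a hyperplane contains at most $N$ of the $f_j$.

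### Proof of (1.4)

Here $\dim V=3$. Given (1.3), it suffices to show that $q\le3N$, with equality only if $N$ is even.

Let $\nu_d$ be the total weight of the $d$-dimensional flats. Taking $U=V$ in (5.2) gives $\nu_1+2\nu_2\le6$. Any two planes in $V$ meet. So for a plane $U$, (5.2) reads
$$\nu_2+\nu(U)+\sum_{F\subset U,\ \dim F=1}\nu(F)\le3,\tag{6.2}$$
where $\nu(U)=0$ if $U$ is not a flat.

Let $P$ be a one-dimensional flat with $|P|$ maximal. By (6.2), $\nu(P)+\nu_2\le3$.

Suppose first that equality holds. Then (6.2) shows that every other one-dimensional flat, and every plane containing $P$, has weight zero. So $\nu(P)=1$ by (5.1), and $\nu_2=2$. This gives $q\le|P|+2N<3N$.

Now suppose $\nu(P)+\nu_2<3$. Put $\epsilon=\max(0,|P|-N/2)<N/2$. Every other one-dimensional flat $F$ has $|F|\le N/2-\epsilon$, since $|F|\le|P|$ and $|F|+|P|\le N$. Therefore
$$q\le\Big(\frac N2-\epsilon\Big)(\nu_1+2\nu_2)+2\epsilon\big(\nu(P)+\nu_2\big)\le3N.$$
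Equality forces $\epsilon=0$ and $\nu_1+2\nu_2=6$, so $\nu_1>0$. It also forces $|F|=N/2$ for each one-dimensional flat of positive weight. Thus $N$ is even. ∎

### Proof of (1.5)

Put $r=k+1\ge3$ and $M=\binom{r+1}2$. Then
$$R(N,k)=M+c(r+1),\qquad M-1=\tfrac12(r+2)(r-1).$$
The case $c=0$ is Fujimoto's bound, so assume $c>0$.

As in the theory of Nochka weights, we use supermodularity. For $0<\theta\le c$, define
$$e_\theta(U)=|U|-(1+\theta)\dim U,\qquad E_\theta=\max_{U\ne V}e_\theta(U).$$
We omit the subscript when $\theta$ is fixed. We have
$$e(U+U')+e(U\cap U')\ge e(U)+e(U').$$
By (6.1), $e(U)\le c-\theta\dim U$ for proper $U$. Since $e(0)=0$, it follows that $E_\theta\le c-\theta$. Taking $U=V$ in (5.2) gives
$$q\le(1+\theta)M+\sum_F\nu(F)e(F).\tag{6.3}$$

Call a subspace $C$ *critical* if $e(C)>e(C')$ for every $C'\subsetneq C$. The zero subspace is critical, and every critical subspace is a flat. We use three facts.

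1. Every subspace $F$ contains a critical $F^\circ$ with $e(F^\circ)\ge e(F)$. Take a minimal maximizer of $e$ among the subspaces of $F$.
2. If $C$ is critical and $C\not\subset U$, then $e(U+C)>e(U)$, by supermodularity. Applying this twice shows that a sum of two critical subspaces is critical.
3. A proper critical subspace has dimension less than $c/\theta$, since $e(C)>0$ when $C\ne0$.

**Lemma 6.1.** *If one proper subspace $A$ contains all proper critical subspaces, then*
$$q\le(1+\theta)M+E_\theta\le M+c+\theta(M-1).$$

*Proof.* For weights indexed by $j$, write $\omega(U)=\sum_{f_j\in U}\omega_j$. Choose $\omega_j\in[0,1]$, for $f_j\in A$, with maximal sum subject to
$$\omega(U)\le(1+\theta)\dim U\qquad\text{for all }U\subset A.$$
By supermodularity, the subspaces where equality holds are closed under sums. Let $T$ be the largest one. By maximality, $\omega_j<1$ implies $f_j\in T$.

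Put $\xi_j=1-\omega_j$ for $f_j\in A$, and $\xi_j=0$ otherwise. Then $\sum\xi_j=e(T)\le E_\theta$. For every proper $F$ we have $F^\circ\subset A$, so
$$e(F)\le e(F^\circ)\le\xi(F^\circ)\le\xi(F).$$
By (5.1), $\sum\nu(F)e(F)\le\sum\xi_j$. Now apply (6.3). ∎

**The case $r=2t+1$.** Take $\theta=c/(t+1)$. Proper critical subspaces have dimension at most $t$. The sum of two of them is therefore again proper and critical, so there is a largest one. Lemma 6.1 gives $q\le M+cr+E_\theta$. If $E_\theta\le c/2$, this proves (1.5).

Suppose $E_\theta>c/2$. Then $t\ge2$, because $E_\theta\le c-\theta$. Pass to $\theta'=c/(t+2)$. We have
$$E_{\theta'}\ge E_\theta>c/2\ge c-t\theta'.$$
So a proper subspace $A$ attaining $E_{\theta'}$ has dimension at most $t-1$. A proper subspace $C$ that is critical for $\theta'$ has dimension at most $t+1$. Hence $A+C\ne V$, and fact 2 forces $C\subset A$. Lemma 6.1 now gives
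$$q\le M+c+\theta'(M-1)\le M+cr.$$

**The case $r=2t$, $t\ge2$.** Take $\theta=c/(t+1)$. Again proper critical subspaces have dimension at most $t$. If there is only one maximal proper critical subspace, Lemma 6.1 gives $q\le M+cr$.

Otherwise let $A_1,\dots,A_p$, with $p\ge2$, be the maximal ones. By fact 2, any two of them sum to $V$. They therefore have dimension $t$ and are pairwise complementary.

A critical subspace of dimension less than $t$ has a proper sum with each $A_i$. So it lies in every $A_i$, and is zero. A proper $F$ with $e(F)>0$ thus contains some $A_i$, by fact 1. It also has dimension at most $t$, so it equals $A_i$. Now (6.3) gives
$$q\le(1+\theta)M+\sum_i\nu(A_i)e(A_i),\qquad 0<e(A_i)\le\theta.\tag{6.4}$$

By (5.1), $\nu(A_i)\le1$. On the other hand,
$$q\ge\sum_i|A_i|=pt(1+\theta)+\sum_ie(A_i).$$
Comparison with (6.4) gives $pt\le M$, that is, $p\le r+1$.

Any four of the $A_i$ are met nontrivially by a common two-dimensional subspace. To see this, write $V=A_1\oplus A_2$, and write $A_3,A_4$ as graphs of isomorphisms $T_3,T_4:A_1\to A_2$. If $v$ is an eigenvector of $T_3^{-1}T_4$, then $\operatorname{span}(v,T_3v)$ meets all four.

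By (5.2), any four of the weights $\nu(A_i)$ therefore sum to at most $3$. Consequently
$$\sum_i\nu(A_i)\le\max(3,3p/4)\le\tfrac34(r+1).$$
Substituting in (6.4),
$$q\le M+\theta(r+1)\Big(t+\frac34\Big)=R(N,k)-\frac{2t+1}{4(t+1)}\,c\le R(N,k)-\frac5{12}c.$$
This completes the proof of Theorem 2. ∎

## 7. Finite total curvature

We now prove Theorem 3. The universal cover used in Section 4 has infinite total curvature, so we must instead solve a period problem. We do this by varying the quadric that contains the rational normal curve.

Let $\alpha\in\{\tfrac12,1\}$, and put
$$n=m-1,\qquad s=\Big\lfloor\frac{m+1}{1+\alpha}\Big\rfloor\ge2,\qquad e=s-1,\qquad l=m-e.$$
Then $l\ge\alpha(e+1)$, so $l\ge1$ and $l>\alpha e$.

Choose real $a_1<\dots<a_e$, and put $a_s=\infty$ and $D(z)=\prod_{j\le e}(z-a_j)$. Define a Riemann surface $\Sigma$ with a function $y=D^\alpha$ as follows.

- If $\alpha=1$, let $\Sigma=\mathbb C\setminus\{a_1,\dots,a_e\}$ and $y=D$.
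- If $\alpha=\frac12$, let $\Sigma=\{(z,y):y^2=D(z)\ne0\}$.

The form $\omega=dz/(yD)$ is holomorphic and nowhere zero on $\Sigma$. It has double poles at the punctures over $a_1,\dots,a_e$.

**Step 1: exact forms.** Let $K=\{h\in\mathcal P_n:h\omega\text{ is exact on }\Sigma\}$. For a polynomial $p$,
$$d(p/y)=T(p)\,\omega,\qquad T(p)=p'D-\alpha pD'.$$
We have $\deg T(p)\le\deg p+e-1$, with equality if $\deg p>\alpha e$.

Suppose $h\omega$ is exact. Its primitive is meromorphic on the compactification and has at most simple poles over $a_1,\dots,a_e$. When $\alpha=\frac12$, it can be chosen odd under $y\mapsto-y$. In both cases it has the form $p/y$ with $p$ a polynomial. Since $l+e-1=n$ and $l>\alpha e$, we conclude that
$$K=T(\mathcal P_l).$$

For $\alpha=1$, the kernel of $T$ is $\mathbb CD$, so $K$ has codimension $e$. For $\alpha=\frac12$, the map $T$ is injective because $D$ is not a square, so $K$ has codimension $e-1$.

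The binary forms in $K$ have no common zero on $\mathbb P^1$:

- $T(1)$ does not vanish at $a_1,\dots,a_e$;
- at any other finite point $z_0$, the polynomial $T(z-z_0)$ takes the value $D(z_0)\ne0$;
- $T(z^l)$ has degree exactly $n$.

Thus $K$ contains two forms $\kappa_1,\kappa_2$ without a common zero. The map $(v_1,v_2)\mapsto\kappa_1v_1+\kappa_2v_2$ on $\mathcal P_n\oplus\mathcal P_n$ has one-dimensional kernel. Hence
$$\kappa_1\mathcal P_n+\kappa_2\mathcal P_n=\mathcal P_{2n}.\tag{7.1}$$

**Step 2: periods.** Let $\Lambda\subset\mathcal P_n^*$ be the real span of the functionals $h\mapsto\int_\gamma h\omega$, for closed curves $\gamma$ in $\Sigma$. Its complex span is the annihilator $K^\perp$.

If $\alpha=1$, then $\dim_{\mathbb R}\Lambda\le b_1(\Sigma)=e$. If $\alpha=\frac12$, only the part of $H_1(\Sigma,\mathbb R)$ that is odd under $y\mapsto-y$ contributes. This part has dimension $(2e-1)-e=e-1$.

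In both cases $\dim_{\mathbb R}\Lambda\le\dim_{\mathbb C}K^\perp$. So a real basis of $\Lambda$ is a complex basis of $K^\perp$.

**Step 3: the quadric.** We claim that restriction from $\mathcal I_n$ to quadratic forms on $K^\perp$ is surjective. Extend a given form arbitrarily to an element of $\operatorname{Sym}^2\mathcal P_n$. By (7.1), its image in $\mathcal P_{2n}$ can be cancelled by subtracting symmetric products with one factor in $K$. These products vanish on $K^\perp$, which proves the claim.

By Step 2, the forms that are real and negative definite on $\Lambda$ are Zariski dense among the quadratic forms on $K^\perp$. Their preimage is therefore Zariski dense in $\mathcal I_n$. The nondegenerate elements of $\mathcal I_n$ form a Zariski open set, which is nonempty by (4.1). So there is a nondegenerate $\mathsf q\in\mathcal I_n$ that is real and negative definite on $\Lambda$.

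Choose a $\mathsf q$-orthonormal real basis of $\sqrt{-1}\,\Lambda$, and extend it to a $\mathsf q$-orthonormal complex basis of $\mathcal P_n^*$. Let $h_1,\dots,h_m$ be the dual basis of $\mathcal P_n$. Then $\mathsf q=\sum h_i\otimes h_i$, so $\sum h_i^2=0$. Every element of $\Lambda$ takes purely imaginary values on every $h_i$.

**Step 4: the surface.** By Step 3,
$$x=\operatorname{Re}\int(h_1,\dots,h_m)\,\omega$$
is a well-defined conformal minimal immersion of $\Sigma$.

Its metric is comparable to $|z-a_j|^{-1-\alpha}|dz|$ near the puncture over a finite $a_j$. Near infinity it is comparable to $|z|^{l-\alpha e-1}|dz|$. Since $l>\alpha e$, the surface is complete.

The Gauss map $[h(z)]$ is nondegenerate and extends holomorphically to the compactification of $\Sigma$. Hence the total curvature is finite.

Theorem 1(b) gives $\lfloor sm/2\rfloor$ forms in $\mathcal P_n$, any $m$ of them independent, with all zeros in $\{a_1,\dots,a_s\}$. When $s=2$, use the $m$ powers of $z-a_1$ instead. Expanding these forms in the basis $h_i$ gives $\lfloor sm/2\rfloor$ omitted hyperplanes in general position. The choices $\alpha=\frac12$ and $\alpha=1$ give the two families in Theorem 3.

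**Step 5: optimality in genus zero.** This follows from the counting argument of Chern and Osserman [CO]. Consider a complete surface of finite total curvature, of genus $g$ and with $\mu$ ends. Suppose its Gauss map is nondegenerate, has degree $d$, and omits $q\ge m$ hyperplanes. The Chern–Osserman inequality states that $d\ge2g-2+2\mu$.

At each end, general position bounds the sum of the $q$ intersection multiplicities by the sum of the vanishing sequence of the Gauss map. This equals the order of the Wronskian plus $\binom m2$. The Wronskian has $md+\binom m2(2g-2)$ zeros in total. Hence
$$qd\le md+\binom m2(2g-2+\mu)\le md+\binom m2\Big(\frac d2+g-1\Big).$$
For $g=0$ this gives $q<m(m+3)/4$, which differs from our genus-zero examples by $O(m)$. ∎
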